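\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title[Total variation of nontangential maximal functions]{A short proof of the sharp variation theorem for nontangential maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Ramos on the nontangential maximal operators $M^\alpha$ on the line. For $\alpha\ge\frac13$ they do not increase the total variation, and the nonnegative extremizers are the unimodal functions with equal limits at $\pm\infty$. For all $\alpha\ge0$ they map $W^{1,1}$ into $W^{1,1}_{loc}$. The first two assertions follow from one elementary maximum principle, which also determines the extremizers at $\alpha=\frac13$. The third has so far depended on Kurka's variation bound for the centered operator. We prove that bound for $W^{1,1}$ functions in one page, with constant $51$ in place of $240004$.
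\end{abstract}

\maketitle

\section{Introduction}

For a locally integrable $f\colon\R\to\R$ and a compact interval $I$ of positive length, write $f_I=\frac1{|I|}\int_I|f|$. The centered and uncentered Hardy--Littlewood maximal functions are
\[
Mf(x)=\sup_{t>0}f_{[x-t,x+t]},\qquad \tilde Mf(x)=\sup_{I\ni x}f_I .
\]
Kinnunen \cite{Kinnunen} showed that these operators are bounded on $W^{1,p}$ for $p>1$. At $p=1$ the natural quantity to control is the total variation
\[
\V(f)=\sup_{x_1<\dots<x_n}\sum_{i=1}^{n-1}|f(x_{i+1})-f(x_i)|.
\]

For the uncentered operator, Tanaka \cite{Tanaka} obtained $\V(\tilde Mf)\le2\V(f)$ on $W^{1,1}(\R)$, and Aldaz and P\'erez L\'azaro \cite{APL} reached the optimal constant $1$ on all of $BV(\R)$. For the centered one, Kurka \cite{Kurka} proved $\V(Mf)\le240004\,\V(f)$ by a long multiscale argument. The constant $1$ is known for special classes of functions \cite{BW,HKS} and is conjectured in general; see \cite{CW} for a recent account. The centered operator in higher dimensions is treated in the preprints \cite{OpenAI,Long}.

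Ramos \cite{Ramos} studied a family that joins the two operators. For $\alpha\ge0$, let $\alpha I$ be the closed interval with the same center as $I$ and length $\alpha|I|$, and set
\[
M^\alpha f(x)=\sup\{f_I\colon x\in\alpha I\}.
\]
Thus $M^0=M$ and $M^1=\tilde M$. Our purpose is to give a simple proof of his main result. As usual, functions in $BV(\R)$ are normalized so that $f(x)$ lies between the one-sided limits $f(x-)$ and $f(x+)$.

\begin{theorem}[Ramos]\label{main}
Let $\alpha\ge\frac13$ and $f\in BV(\R)$. Then
\begin{equation}\label{sharp}
\V(M^\alpha f)\le\V(f).
\end{equation}
A nonnegative $f$ gives equality in \eqref{sharp} if and only if it has both of the following properties:
\begin{itemize}
\item its limits at $-\infty$ and $+\infty$ coincide;
\item for some $x_0\in\R$, it is non-decreasing on $(-\infty,x_0)$ and non-increasing on $(x_0,+\infty)$.
\end{itemize}
In particular, $\chi_{(0,1)}$ is an extremizer. Moreover, $M^\alpha$ maps $W^{1,1}(\R)$ into $W^{1,1}_{loc}(\R)$ for every $\alpha\ge0$.
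\end{theorem}

In \cite{Ramos} the extremizers are characterized for $\alpha>\frac13$; the statement above includes the endpoint.

All proofs of \eqref{sharp} that we know, ours included, follow \cite{APL} in showing that the peaks of the maximal function are reached by $f$. Ramos does so by comparison with a truncated uncentered operator. He then decomposes the detachment set $\{M^\alpha f>f\}$ and passes to $\alpha=\frac13$ by a limit. Carneiro, Gonz\'alez-Riquelme and Madrid \cite[Proposition 14 and the remark after it]{CGM} use instead a connected chain of sets $\alpha Q_i$ obtained by subdivision, and note that this applies to continuous functions on the line. The closest argument to ours is that of Toulson \cite{Toulson}. He moves the peaks of a partition by cutting an optimal interval into six parts and running an iterated halving, with separate arguments for degenerate radii and for the ends of the partition.

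The idea of halving the interval thus belongs to \cite{CGM,Toulson}, and the shortening of an interval and the moving of peaks used below also appear in \cite{Toulson}. Our simplification is to organize them as a maximum principle, which takes a single halving and a single shortening. It needs no optimal interval, iteration, approximation or detachment set. It also gives more than \eqref{sharp}: \emph{$M^\alpha f$ has the least variation among all functions lying between $f$ and $M^\alpha f$.} The extremizers are then found by raising $f$ slightly, which replaces the case analysis of \cite[Section 3.4]{Ramos}.

The last assertion of Theorem \ref{main} lies deeper, since it includes the centered operator, and \cite{Ramos} relies on Kurka's theorem for it. We prove the case of that theorem which is needed.

\begin{theorem}\label{centered}
If $f\in W^{1,1}(\R)$, then $\V(Mf)\le51\,\V(f)$.
\end{theorem}

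The proof expresses $Mf$ through three monotone functions, by the formula \eqref{formula} below. As far as we know, this argument is new. It shares with \cite{Kurka} the idea of charging the oscillation of $Mf$ to that of $f$ at the scale of the averaging interval. Enlarging an interval while keeping one endpoint fixed is a familiar device, used for instance in \cite{HKS}, and so is the study of maximal functions through superlevel sets and the coarea formula; see \cite{Weigt}.

Besides textbook facts on functions of bounded variation, we use only Banach's indicatrix theorem \cite{Banach}: for continuous $f\colon\R\to\R$,
\begin{equation}\label{banach}
\V(f)=\int_\R\#\{x\colon f(x)=\lambda\}\dd\lambda .
\end{equation}

\section{Definitions and basic properties}\label{basic}

We write $\V_K$ for the variation on an interval $K$, and $f(\pm\infty)$ for the limits of $f$ at infinity.

Replacing $f$ by $|f|$ leaves $M^\alpha f$ unchanged, does not increase the variation, and preserves $W^{1,1}(\R)$. Redefining $f(x)$ as $\min\{f(x-),f(x+)\}$ alters only countably many values and does not increase the variation either. If $f$ is normalized, this second change preserves $\V(f)$ and the two properties listed in Theorem \ref{main}. We may therefore assume from now on that
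\[
f\ge0\qquad\text{and}\qquad f(x)=\min\{f(x-),f(x+)\}\quad\text{for all }x\in\R.
\]
In particular, $f$ is lower semicontinuous. The same reduction shows that \eqref{sharp} holds for representatives that are not normalized.

The maximal function has the following properties, for every $\alpha\ge0$.
\begin{enumerate}
\item[(P1)] $M^\alpha f$ is lower semicontinuous. Indeed, it is the supremum over $t>0$ and $|\theta|\le\alpha$ of the functions $x\mapsto f_{[x+\theta t-t,\,x+\theta t+t]}$, and these are Lipschitz with constant $\|f\|_\infty/2t$.
\item[(P2)] $M^\alpha f\ge Mf\ge f$ and $M^\alpha f\ge\frac12(f(-\infty)+f(+\infty))$ everywhere. To see this, let the radius of a centered interval tend to $0$ or to $\infty$.
\item[(P3)] If $f(-\infty)=f(+\infty)=L$, then $M^\alpha f(x)\to L$ as $|x|\to\infty$. Indeed, suppose $f\le L+\varepsilon$ off $[-R,R]$ and $|x|>R$. An interval $I$ with $x\in\alpha I$ either misses $[-R,R]$ or has radius at least $(|x|-R)/(1+\alpha)$. So $f_I\le L+\varepsilon+(1+\alpha)R\|f\|_\infty/(|x|-R)$, and (P2) gives the lower bound.
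\end{enumerate}

\begin{definition}
Let $g,h\colon\R\to\R$. We say that $g$ \emph{obeys the maximum principle relative to} $h$ if
\begin{equation}\label{mp}
\sup_{(a,b)}g\le\max\Big\{g(a),\,g(b),\,\sup_{(a,b)}h\Big\}
\end{equation}
whenever $-\infty\le a<b\le+\infty$. The value of $g$ at an infinite endpoint is omitted from the maximum.
\end{definition}

Note that \eqref{mp} remains true if $h$ is replaced by a larger function.

\section{Proof of Theorem \ref{main}}

Throughout this section, $g=M^\alpha f$.

\subsection{Analysis of maxima}

\begin{lemma}\label{maxprin}
The function $g$ obeys the maximum principle relative to $Mf$ for every $\alpha\ge0$, and relative to $f$ for every $\alpha\ge\frac13$.
\end{lemma}

\begin{proof}
Let $h$ be $Mf$ or $f$, respectively, and let $\lambda$ be the right-hand side of \eqref{mp}. Suppose that $g(x)>\lambda$ for some $x\in(a,b)$, and choose $I$ with $x\in\alpha I$ and $f_I>\lambda$. Since $g>\lambda$ on $\alpha I$, this interval contains neither $a$ nor $b$. Hence $\alpha I\subset(a,b)$. If $h=Mf$, we already have a contradiction, because $Mf>\lambda$ at the center of $I$.

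Now let $h=f$ and $\alpha\ge\frac13$. One of the two halves of $I$ has average greater than $\lambda$. After an affine change of variable, possibly reversing orientation, we may assume that
\[
I=[0,6],\qquad\int_0^3(f-\lambda)>0.
\]
As $[2,4]\subset\alpha I\subset(a,b)$, we have $a<2$ and $f\le\lambda$ on $(a,3]$. This forces $a>0$.

If $1\le a<2$, then $a\in\alpha[0,3]$, so $g(a)>\lambda$. If $0<a<1$, then $[0,2a]$ is centered at $a$ and $\int_0^{2a}(f-\lambda)\ge\int_0^3(f-\lambda)>0$, so again $g(a)>\lambda$. Either way the definition of $\lambda$ is contradicted.
\end{proof}

\subsection{The variation inequality}

\begin{lemma}\label{transfer}
If a function $\varphi$ obeys the maximum principle relative to $h$, and $h\le\varphi$, then $\V(\varphi)\le\V(h)$.
\end{lemma}

\begin{proof}
Take $x_1<\dots<x_n$ with $S=\sum_i|\varphi(x_{i+1})-\varphi(x_i)|>0$. By discarding points, without changing $S$, we may assume that the increments are nonzero and alternate in sign. Call $x_i$ a \emph{peak} if $\varphi$ is larger there than at its one or two neighbors. Of any two consecutive points, exactly one is a peak. Put $x_0=-\infty$ and $x_{n+1}=+\infty$, and fix $\varepsilon>0$.

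If $x_i$ is a peak, \eqref{mp} provides $z_i\in(x_{i-1},x_{i+1})$ with $h(z_i)>\varphi(x_i)-\varepsilon$. Otherwise put $z_i=x_i$, so that $h(z_i)\le\varphi(x_i)$. Then $z_1<\dots<z_n$ and
\[
S\le\sum_{i=1}^{n-1}\big(|h(z_{i+1})-h(z_i)|+\varepsilon\big)\le\V(h)+n\varepsilon.
\]
Let $\varepsilon\to0$.
\end{proof}

Lemmas \ref{maxprin} and \ref{transfer}, together with (P2), give the following.

\begin{prop}\label{least}
\leavevmode
\begin{enumerate}
\item[(i)] If $\alpha\ge\frac13$ and $f\le h\le M^\alpha f$ everywhere, then $\V(M^\alpha f)\le\V(h)$.
\item[(ii)] If $\alpha\ge0$, then $\V(M^\alpha f)\le\V(Mf)$.
\end{enumerate}
\end{prop}

Taking $h=f$ in (i) proves \eqref{sharp}. Part (ii), and the observation about the center of $I$ behind it, are due to Ramos \cite[Section 5.3]{Ramos}.

\subsection{Absolute continuity}

Let $\alpha\ge0$ and $f\in W^{1,1}(\R)$. We use Theorem \ref{centered}, whose proof in Section \ref{seccentered} is independent of the present section. By that theorem and Proposition \ref{least}(ii), the function $w=g-f\ge0$ has bounded variation. So $w'$ exists almost everywhere and is integrable.

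As in \cite{APL,Ramos}, we separate large and small radii. Let $g_\rho$ be defined like $g$, but using only intervals of radius at least $\rho>0$. It is Lipschitz, by the bound in (P1). Given $\varepsilon>0$, the uniform continuity of $f$ yields $\rho$ such that $f_I\le f(x)+\varepsilon$ whenever $x\in\alpha I$ and $I$ has radius less than $\rho$. Then
\[
w_\varepsilon:=(w-\varepsilon)^+=(g_\rho-f-\varepsilon)^+
\]
is locally absolutely continuous. Its derivative equals $w'$ almost everywhere on the open set $\{w_\varepsilon>0\}$. At all other points $w_\varepsilon$ attains its minimum, so the derivative vanishes wherever it exists. Hence, by dominated convergence,
\[
w(y)-w(x)=\lim_{\varepsilon\to0}\int_x^yw'\chi_{\{w>\varepsilon\}}=\int_x^yw'\chi_{\{w>0\}}\qquad(x<y).
\]
Thus $w$, and with it $g=w+f$, belongs to $W^{1,1}_{loc}(\R)$.

\subsection{Sharpness and extremizers}

Let $\alpha\ge\frac13$. Suppose first that $f$ has the two properties in Theorem \ref{main}, and let $L=f(\pm\infty)$. Then $\V(f)=2(\sup f-L)$. By (P2) and (P3), $\sup g\ge\sup f$ and $g(\pm\infty)=L$. So $\V(g)\ge\V(f)$, and $f$ is an extremizer.

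Conversely, suppose that $\V(g)=\V(f)$. We claim the following.
\begin{enumerate}
\item[$(*)$] \emph{Let $K$ be either $\R$ or a compact interval at whose endpoints $f\ge\lambda$. If $g\ge\lambda$ on $K$, then $\min\{f,\lambda\}$ is constant on $K$.}
\end{enumerate}
Indeed, let $h=\max\{f,\lambda\}$ on $K$ and $h=f$ elsewhere, so that $f\le h\le g$. Each increment of $f$ is the sum of the increments of $\max\{f,\lambda\}$ and $\min\{f,\lambda\}$, and these never have opposite signs. Therefore $\V_K(f)=\V_K(h)+\V_K(\min\{f,\lambda\})$. Since $h=f$ at the endpoints of $K$, Proposition \ref{least}(i) gives
\[
\V(f)=\V(g)\le\V(h)=\V(f)-\V_K(\min\{f,\lambda\}),
\]
which proves $(*)$.

By (P2), we may apply $(*)$ with $K=\R$ and $\lambda=\frac12(f(-\infty)+f(+\infty))$. It follows that $f(-\infty)=f(+\infty)$.

Next we show that
\begin{equation}\label{valley}
f(y)\ge\min\{f(a),f(b)\}\qquad\text{whenever }a<y<b.
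\end{equation}
If not, the minimum $m$ of $f$ on $K=[a,b]$ is smaller than both $f(a)$ and $f(b)$. For $x\in(a,b)$, the largest subinterval of $K$ centered at $x$ reaches $a$ or $b$, and near these points $f>m$ by lower semicontinuity. Hence $g(x)>m$. The same holds at $x=a,b$, because $g\ge f$. By (P1),
\[
\lambda:=\min\Big\{f(a),\,f(b),\,\min_Kg\Big\}>m.
\]
But then $\min\{f,\lambda\}$ takes both values $\lambda$ and $m$ on $K$, contrary to $(*)$.

Finally, let $x_0\in[-\infty,+\infty]$ be the supremum of those $x$ for which $f$ is non-decreasing on $(-\infty,x)$. Then $f$ is non-decreasing on $(-\infty,x_0)$. If $x_0<y<z$, there are $a<c<y$ with $f(c)<f(a)$. Applying \eqref{valley} to $a<c<y$ gives $f(y)\le f(c)<f(a)$, and applying it to $a<y<z$ then gives $f(z)\le f(y)$. So $f$ is non-increasing on $(x_0,+\infty)$. If $x_0$ is infinite, then $f$ is monotone with equal limits, hence constant, and any real $x_0$ will do. \qed

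\section{Proof of Theorem \ref{centered}}\label{seccentered}

Let $0\le f\in W^{1,1}(\R)$. Then $f$ is continuous, $f(\pm\infty)=0$ and $\V(f)=\|f'\|_1$.

\subsection{An integrable weight}

For $0<\lambda<f(y)$, let $J(y,\lambda)$ be the connected component of $\{f>\lambda\}$ that contains $y$. It is a bounded open interval, whose endpoints are semicontinuous, hence measurable, functions of $(y,\lambda)$. For a bounded interval $J$ with center $c$, let $d(x,J)=|x-c|+|J|/2$ be the distance from $x$ to the \emph{farther} endpoint of $J$. Define
\[
H(x)=8\iint_{0<\lambda<f(y)}\frac{\mathrm{d}y\dd\lambda}{d(x,J(y,\lambda))^2},\qquad
\Phi(x)=\int_{-\infty}^x\big(H+|f'|\big).
\]

\begin{lemma}\label{weight}
We have $A:=\Phi(+\infty)\le17\,\V(f)$.
\end{lemma}

\begin{proof}
Let $n(\lambda)$ be the number of components of $\{f>\lambda\}$. Since $\int_\R d(x,J)^{-2}\dd x=4/|J|$, Tonelli's theorem gives
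\[
\int_\R H=32\iint_{0<\lambda<f(y)}\frac{\mathrm{d}y\dd\lambda}{|J(y,\lambda)|}=32\int_0^\infty n(\lambda)\dd\lambda .
\]
At both endpoints of each component, $f=\lambda$. Two components can share an endpoint only at a strict local minimum of $f$, and there are countably many such points. So $2n(\lambda)\le\#\{f=\lambda\}$ for almost every $\lambda>0$, and \eqref{banach} yields $\int_\R H\le16\,\V(f)$.
\end{proof}

\subsection{Analysis of one average}

The next lemma says that, as we move away from a point, $Mf$ can fall faster than $\Phi$ allows on at most one side.

\begin{lemma}\label{oneside}
Let $p\in\R$, $r>0$ and $m=f_{[p-r,p+r]}$. Then the inequality
\[
m\le Mf(x)+|\Phi(x)-\Phi(p)|
\]
holds for all $x\ge p$, or it holds for all $x\le p$.
\end{lemma}

\begin{proof}
We may assume $p=0$. Reflecting if necessary, we may also assume that
\[
\tau:=\min_{[r,3r]}f\ \ge\ \min_{[-3r,-r]}f .
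\]
We prove the inequality for $x\ge0$.

Each of $[-3r,-r]$ and $[r,3r]$ contains a point where $f\le\tau$. So if $|y|\le r$ and $\tau<\lambda<f(y)$, then $J(y,\lambda)\subset[-3r,3r]$, and $d(x,J(y,\lambda))\le4r$ for $|x|\le r$. For these $x$ it follows that
\[
H(x)\ge\frac8{16r^2}\int_{-r}^r(f(y)-\tau)^+\dd y\ge\frac{(m-\tau)^+}r .
\]
Consequently,
\begin{equation}\label{growth}
\Phi(x)-\Phi(0)\ge\frac xr\,(m-\tau)^+\qquad(0\le x\le r).
\end{equation}

If $0\le x\le r$, consider the interval $[-r,r+2x]$, which is centered at $x$. Since $f\ge\tau$ on $[r,r+2x]$, we get from \eqref{growth} that
\[
Mf(x)\ge\frac{2rm+2x\tau}{2r+2x}=m-\frac x{r+x}(m-\tau)\ge m-\big(\Phi(x)-\Phi(0)\big).
\]
If $x>r$, we use $f(r)\ge\tau$ and then \eqref{growth} at the point $r$:
\[
Mf(x)\ge f(x)\ge f(r)-\int_r^x|f'|\ge\tau-\big(\Phi(x)-\Phi(r)\big)\ge m-\big(\Phi(x)-\Phi(0)\big).\qedhere
\]
\end{proof}

\subsection{Conclusion}

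Set
\[
u(p)=\inf_{x\le p}\big(Mf(x)-\Phi(x)\big),\qquad v(p)=\inf_{x\ge p}\big(Mf(x)+\Phi(x)\big).
\]
We have $0\le\Phi\le A$ and $Mf\ge0$, and $Mf(\pm\infty)=0$ by (P3). So $u$ is non-increasing with values in $[-A,0]$, and $v$ is non-decreasing with values in $[0,A]$.

The choice $x=p$ shows that $u+\Phi\le Mf$ and $v-\Phi\le Mf$. On the other hand, Lemma \ref{oneside} says that every centered average at $p$ is at most $u(p)+\Phi(p)$ or at most $v(p)-\Phi(p)$. Therefore
\begin{equation}\label{formula}
Mf=\max\{u+\Phi,\ v-\Phi\}.
\end{equation}
For all $x,y\in\R$ this implies
\[
|Mf(y)-Mf(x)|\le|u(y)-u(x)|+|v(y)-v(x)|+|\Phi(y)-\Phi(x)|.
\]
Each of the monotone functions $u$, $v$ and $\Phi$ has variation at most $A$. By Lemma \ref{weight}, $\V(Mf)\le3A\le51\,\V(f)$. This proves Theorem \ref{centered} and completes the proof of Theorem \ref{main}. \qed

\section{Comments and remarks}

\subsection{Lipschitz truncations}

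Let $N\colon\R\to(0,\infty)$ be Lipschitz with constant at most $\frac12$, and put
\[
g(x)=\sup\{f_I\colon x\in I,\ |I|\le2N(x)\}.
\]
Ramos \cite[Theorem 3]{Ramos} also proved that $\V(g)\le\V(f)$. This too follows from Lemma \ref{transfer}. We have $g\ge f$ as in (P2), so only \eqref{mp} with $h=f$ needs checking.

Let $\lambda$ be its right-hand side, and suppose that $g(x)>\lambda$ for some $x\in(a,b)$. Cut an admissible interval with average greater than $\lambda$ at the point $x$, as in \cite[Lemma 1]{Ramos}. Up to reflection, we obtain $q>x$ with $f_{[x,q]}>\lambda$ and $q-x\le2N(x)$. Since $f\le\lambda$ on $[x,b)$, we must have $b<q$ and $f_{[b,q]}>\lambda$. But
\[
q-b\le2N(x)-(b-x)\le2N(b),
\]
so $g(b)>\lambda$, a contradiction.

\subsection{Apertures below one third}

For $\alpha<\frac13$, the maximum principle relative to $f$ fails for a pair of narrow spikes, as the proof of \cite[Theorem 2]{Ramos} shows. In that range, Proposition \ref{least}(ii) and Theorem \ref{centered} still give
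\[
\|(M^\alpha f)'\|_1\le51\,\|f'\|_1\qquad\text{for all }f\in W^{1,1}(\R).
\]
The constant has not been optimized, and the argument does not reach the conjectured value $1$.

\end{document}
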